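# Unconditionally stable loosely coupled time-stepping of second and higher order for fluid–structure interaction with a thick solid: Velocity, displacement and pressure estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct loosely coupled finite element schemes for the interaction of a Stokes flow with a thick, undamped elastic solid. A time step consists of one Dirichlet problem in the solid and one Neumann problem in the fluid, without subiterations. The fluid mass is augmented by a weakly consistent term. For BDF-2 we prove an energy bound with an absolute constant for every time step $\tau$, every mesh size $h$ and all material parameters. With elements of degree $k$, the errors in velocity, displacement and pressure are $O(\tau^2+h^k)$, and no relation between $\tau$ and $h$ is needed. Radau IIA methods give unconditionally stable schemes of every order. The proof adapts the $G$-stability and multiplier analysis of Contri, Kovács and Massing for the transient Stokes problem. Our multiplier is the extrapolation polynomial, and its lack of positivity is repaired by testing with a discrete time derivative.

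## 1. Introduction

Let $\Omega_f,\Omega_s\subset\mathbb R^d$, $d\in\{2,3\}$, be disjoint, bounded, connected Lipschitz polytopes that share an interface $\Sigma$ made of finitely many flat faces. We seek a fluid velocity $u$, a pressure $p$, a solid displacement $\eta$ and a solid velocity $w$ such that, for $0<t\le T$,

$$
\begin{aligned}
\rho_f\partial_tu-\operatorname{div}\sigma_f&=f_f, & \operatorname{div}u&=0 &&\text{in }\Omega_f,\\
\rho_s\partial_tw-\operatorname{div}\sigma_s&=f_s, & \partial_t\eta&=w &&\text{in }\Omega_s,\\
\sigma_fn&=\sigma_sn, & u&=w &&\text{on }\Sigma,
\end{aligned}\tag{1.1}
$$

with given initial values. Here $\sigma_f=2\mu\varepsilon(u)-pI$, $\sigma_s=2\mu_s\varepsilon(\eta)+\lambda_s(\operatorname{div}\eta)I$, and $\varepsilon$ is the symmetric gradient. The constants $\rho_f,\rho_s,\mu,\mu_s$ are positive and $\lambda_s\ge0$. Each of $u$ and $\eta$ vanishes on a part of the outer boundary of positive measure. The rest of the outer boundary is traction free.

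### 1.1. State of the art

A scheme for (1.1) is *loosely coupled* if it solves the fluid and the solid separately, once per time step. The classical choice gives Dirichlet data to the fluid and Neumann data to the solid. It can be unstable however small the step is, because of the added-mass effect [8, 16].

For thin structures, stable schemes are obtained by moving the solid inertia into a Robin condition for the fluid [13, 18]. A second-order scheme for that case is analysed under a step restriction in [24].

Thick solids are harder, since the interface carries no mass. The stabilized Nitsche coupling of Burman and Fernández [7] and the generalized Robin–Neumann schemes [14, 15] avoid the added-mass instability, but their splitting errors involve negative powers of $h$. The Robin–Robin schemes of Burman, Durst, Fernández and Guzmán [4] and of Seboldt and Bukač [25] are unconditionally stable, with proved temporal order $1/2$. This was improved to first order up to a logarithm, under additional assumptions, in [6].

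Second order has been reached in three other ways. The method of [3] iterates between fluid and solid until convergence. The added-mass partitioned algorithm [26] advances the solid explicitly under a CFL condition, and its stability is studied by normal modes for model problems. The correction method of [5] is analysed for two coupled parabolic equations.

This leaves the following question, which to our knowledge has remained open.

> Is there a loosely coupled scheme for (1.1) that is stable for all $\tau$, $h$ and material parameters, and has temporal order two or higher uniformly in $h$?

Our tools come from parabolic problems. Dahlquist's $G$-stability [10] and the multipliers of Nevanlinna and Odeh [23] were applied to such problems in [22], and combined with testing by time derivatives in [21]. Contri, Kovács and Massing [9] carried these techniques over to the transient Stokes problem. They use the constraint at earlier time levels to handle the multiplier test function. They then test a combination of consecutive equations with a discrete time derivative, and recover the pressure from the inf-sup condition. Extensions to the Navier–Stokes equations are given in [11, 17]. None of these works treats interface coupling.

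### 1.2. New contributions and outline of the paper

We answer the question affirmatively, for every order. The solid receives an extrapolated fluid velocity $\hat u$ as Dirichlet datum, and the fluid receives the resulting traction. This reversed ordering is not new; see [26]. We combine it with an extrapolation whose order exceeds that of the time integrator, and with an added fluid inertia acting on a length scale $\ell\sim\tau+h$.

The simplest added inertia is a Voigt term, in the spirit of the Laplace-modified methods of Douglas and Dupont [12]. Its higher-order version borrows from local projection stabilization [1].

We regard $u=w$ on $\Sigma$ as a second constraint, with the traction as its Lagrange multiplier, and follow the strategy of [9]. Testing the fluid equation with $\hat u$ cancels the interface terms exactly. Extrapolation operators also serve as multipliers in [20], for shifted BDF schemes where they satisfy Dahlquist's positivity condition. Ours does not, and it produces a negative term. We estimate that term by testing the twice differenced equation with a discrete time derivative. It is then absorbed by the numerical dissipation in Dahlquist's identity *for the solid*.

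Section 2 reviews the continuous problem and Section 3 defines the schemes. Stability is proved for BDF-2 in Section 4 and for Radau IIA methods in Section 5. Section 6 contains the error estimates. Section 7 treats the scheme without added inertia and shows that our stability criterion for BDF-2 is necessary up to a constant factor.

The results concern the linear model with a fixed interface. As with Nitsche's method, one parameter must exceed a geometric constant. The error constants depend on the material parameters and may be large for stiff or heavy solids. We have not optimized them, and we report no computations.

## 2. The fluid–structure problem

### 2.1. Notation

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on either subdomain. Let $V_f\subset H^1(\Omega_f)^d$ and $V_s\subset H^1(\Omega_s)^d$ be the subspaces with the Dirichlet conditions. Poincaré's and Korn's inequalities hold on both. Set

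$$
\begin{aligned}
a_f(u,v)&=2\mu(\varepsilon(u),\varepsilon(v)), & b(p,v)&=-(p,\operatorname{div}v),\\
a_s(\eta,z)&=2\mu_s(\varepsilon(\eta),\varepsilon(z))+\lambda_s(\operatorname{div}\eta,\operatorname{div}z), & m_s(w,z)&=\rho_s(w,z),
\end{aligned}
$$

with norms $|v|_f^2=a_f(v,v)$, $|z|_s^2=a_s(z,z)$ and $\|z\|_s^2=m_s(z,z)$. We also put

$$
\varrho=\rho_s/\rho_f,\qquad c_s^2=(2\mu_s+d\lambda_s)/\rho_s,
$$

so that $|z|_s^2\le\rho_sc_s^2\|\nabla z\|^2$.

### 2.2. Weak formulation

Let $V=\{(v,z)\in V_f\times V_s: v=z\text{ on }\Sigma\}$. We seek $(u,w)(t)\in V$, $\eta(t)\in V_s$ and $p(t)\in L^2(\Omega_f)$ such that $\partial_t\eta=w$, $\operatorname{div}u=0$ and, for all $(v,z)\in V$,

$$
\rho_f(\partial_tu,v)+a_f(u,v)+b(p,v)+m_s(\partial_tw,z)+a_s(\eta,z)=(f_f,v)+(f_s,z).\tag{2.1}
$$

### 2.3. Stability of the continuous problem

Three observations on smooth solutions with $f_f=f_s=0$ guide the discrete analysis.

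*Energy bound.* The test pair $(u,w)$ satisfies both constraints and gives

$$
\frac12\frac{d}{dt}\big(\rho_f\|u\|^2+\|w\|_s^2+|\eta|_s^2\big)+|u|_f^2=0 .
$$

*Traction bound.* The solid acts on the fluid through $\lambda(v)=m_s(\partial_tw,z)+a_s(\eta,z)$, where $z$ is any lifting of $v|_\Sigma$. For every $\tau>0$,

$$
\tau|\lambda(v)|\le\big(\|\tau\partial_tw\|_s^2+|\eta|_s^2\big)^{1/2}\big(\|z\|_s^2+\tau^2|z|_s^2\big)^{1/2}.
$$

The added inertia will make the last factor small compared with the fluid norm of $v$.

*Pressure bound.* By the inf-sup condition and (2.1), $\|p\|$ is bounded in terms of $|u|_f$, $|\eta|_s$ and the two accelerations. The accelerations are controlled by the energy bound for the differentiated problem.

## 3. Preliminaries and notation

### 3.1. Space discretization

We use shape-regular simplicial meshes of maximal diameter $h$ that match on $\Sigma$ and resolve the boundary conditions. Quasi-uniformity is not required. Let $V_{f,h}\subset V_f$ and $V_{s,h}\subset V_s$ be the Lagrange spaces of degree $k$, with nodal interpolation $I_h$.

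The pressure space $Q_h\subset L^2(\Omega_f)$ is assumed to approximate $H^k$ functions to order $k$ and to satisfy

$$
\beta\|\pi\|\le\sup_{v\in V_{f,h}}\frac{b(\pi,v)}{\|v\|_{H^1}}\qquad\forall\pi\in Q_h,\tag{3.1}
$$

with $\beta>0$ independent of $h$. Taylor–Hood elements are the standard example. We also make the usual assumption that there is a linear lifting $\mathcal L_h:V_{f,h}\to V_{s,h}$ with

$$
\mathcal L_hv=v\ \text{ on }\Sigma,\qquad\|\mathcal L_hv\|_{H^1}\le C\|v\|_{H^1}.\tag{3.2}
$$

When the boundary conditions of the two fields are compatible along $\partial\Sigma$, it is obtained from a continuous lifting by Scott–Zhang interpolation [2]. We write

$$
V_h=V\cap(V_{f,h}\times V_{s,h}),\qquad V_h^{\rm div}=\{v\in V_{f,h}: b(\pi,v)=0\ \ \forall\pi\in Q_h\}.
$$

A constant is called *geometric* if it depends only on the domains, the boundary conditions, the polynomial degrees, shape regularity and the constant in (3.2).

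### 3.2. Added inertia

For $\ell>0$ let $(u,v)_\ell=(u,v)+\ell^2(\nabla u,\nabla v)$ on $\Omega_f$, with norm $\|\cdot\|_\ell$. We replace the fluid mass by

$$
m(u,v)=\rho_f(u,v)+j(u,v),\qquad\|v\|_m^2=m(v,v),
$$

where $j$ is one of two forms, each with a consistency order $\alpha$.

* **Voigt form** ($\alpha=2$): $j(u,v)=\rho_f\ell^2(\nabla u,\nabla v)$.
* **Projection form** (any integer $\alpha\ge2$): $j(u,v)=\rho_f(u-\Pi u,v-\Pi v)_\ell$. For $\ell\le1$, $\Pi$ is the elementwise $(\cdot,\cdot)_\ell$-projection onto polynomials of degree $\alpha-1$ on an auxiliary quasi-uniform mesh of size comparable to $\ell$. Gradients are taken elementwise. For $\ell>1$ we set $\Pi=0$.

With a geometric constant $c_j>0$, both forms satisfy

$$
c_j\rho_f\|v\|_\ell^2\le\|v\|_m^2\le2\rho_f\|v\|_\ell^2,\tag{3.3}
$$

$$
|j(y,v)|\le C\rho_f\ell^\alpha\|y\|_{H^\alpha}\|v\|_{H^1}\qquad(\ell\le1).\tag{3.4}
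$$

This is immediate for the Voigt form. For the projection form, the inverse inequality gives $\|\Pi v\|_\ell\le C\|\Pi v\|\le C(\|v\|+\|v-\Pi v\|_\ell)$, which implies the lower bound in (3.3). The upper bound follows from orthogonality, and (3.4) from $\|y-\Pi y\|_\ell\le C\ell^\alpha\|y\|_{H^\alpha}$.

For $v\in V_{f,h}$ let $\mathcal Ev\in V_{s,h}$ minimize $\|z\|_s^2+\tau^2|z|_s^2$ subject to $z=v$ on $\Sigma$. The map $\mathcal E$ is linear and is used only in the analysis. With $|||v|||^2=\|v\|_m^2+\frac\tau2|v|_f^2$, define

$$
\kappa=\max_{0\ne v\in V_h^{\rm div}}\frac{\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2}{|||v|||^2},\qquad
\kappa_0=\max_{0\ne v\in V_h^{\rm div}}\frac{\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2}{\|v\|_m^2}.\tag{3.5}
$$

**Lemma 3.1.** *There is a geometric constant $C_0$ such that, whenever $L\ge1$ and $\ell\ge L(\varrho+\sqrt\varrho)(h+c_s\tau)$,*

$$
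\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2\le\frac{C_0}{L}\,\rho_f\|v\|_\ell^2\qquad\forall v\in V_{f,h}.
$$

*Proof.* See Appendix A. ∎

We therefore choose

$$
\ell=L(\varrho+\sqrt\varrho)(h+c_s\tau),\qquad\text{which gives}\qquad\kappa\le\kappa_0\le\frac{C_0}{c_jL}.\tag{3.6}
$$

Thus a single value of $L$ makes $\kappa$ and $\kappa_0$ small for all $\tau$, $h$ and material parameters.

### 3.3. Time discretization

Let $t_n=n\tau$ and $Dy^n=y^n-y^{n-1}$. Each method has an order $q$, a discrete derivative $\bar\partial=\delta/\tau$ and an extrapolation order $r$. The extrapolated value

$$
\hat y^n=y^n-D^ry^n
$$

depends only on $y^{n-1},\dots,y^{n-r}$.

**BDF-2.** Here $q=2$, $r=3$, the value $y^n$ belongs to the node $t_n$, and

$$
\delta y^n=Dy^n+\tfrac12D^2y^n,\qquad\hat y^n=3y^{n-1}-3y^{n-2}+y^{n-3}.
$$

**Radau IIA with $q\ge1$ stages** [19]. Here $r=2q$. We use the discontinuous Galerkin form of the method, in which $y^n$ is a polynomial of degree at most $q-1$ in $\theta=(t-t_n)/\tau\in[0,1]$. Its nodes are the $q$ right Radau points, and

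$$
\delta y^n=(y^n)'+[y]^n\psi,\qquad[y]^n=y^n(0)-y^{n-1}(1).\tag{3.7}
$$

The polynomial $\psi\in\mathbb P_{q-1}$ is defined by $\int_0^1\psi\chi\,d\theta=\chi(0)$ for all $\chi\in\mathbb P_{q-1}$. Equations are imposed at the nodes, or equivalently for all $\theta$. Norms of $y^n$ are understood in $L^2(0,1)$ with respect to $\theta$. They are equivalent to maximum norms, with constants depending only on $q$.

For a given function $Y(t)$, the symbol $Y^n$ means $Y(t_n)$ for BDF-2 and the interpolant at the nodes for Radau IIA.

**The scheme.** Take starting values $u_h^i\in V_h^{\rm div}$ and $w_h^i,\eta_h^i\in V_{s,h}$ for $0\le i<r$. For $n\ge r$ perform two steps.

1. *Solid.* Find $w_h^n,\eta_h^n\in V_{s,h}$ with $w_h^n=\hat u_h^n$ on $\Sigma$, $\bar\partial\eta_h^n=w_h^n$, and
$$
m_s(\bar\partial w_h^n,z)+a_s(\eta_h^n,z)=(f_s^n,z)\qquad\forall z\in V_{s,h}\text{ with }z|_\Sigma=0.\tag{3.8}
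$$
The reaction force $\lambda^n(v)=m_s(\bar\partial w_h^n,z)+a_s(\eta_h^n,z)-(f_s^n,z)$, where $(v,z)\in V_h$, does not depend on the choice of $z$.

2. *Fluid.* Find $u_h^n\in V_h^{\rm div}$ and $p_h^n\in Q_h$ with
$$
m(\bar\partial u_h^n,v)+a_f(u_h^n,v)+b(p_h^n,v)=(f_f^n,v)-\lambda^n(v)\qquad\forall v\in V_{f,h}.\tag{3.9}
$$

For BDF-2 these are a coercive elasticity problem and a Stokes problem, so both are uniquely solvable. For Radau IIA, apply Lemma 5.1(a) to each subproblem.

### 3.4. $G$-stability and the extrapolation multiplier

**Lemma 3.2.** *For BDF-2 and any inner product $\langle\cdot,\cdot\rangle$ with norm $|\cdot|$, set*

$$
G^n=\tfrac14\big(|y^n|^2+|y^n+Dy^n|^2\big),\qquad\hat G^n=G^n-\langle Dy^n,D^2y^n\rangle-\tfrac34|D^2y^n|^2 .
$$

*Then*

$$
\langle\delta y^n,y^n\rangle=G^n-G^{n-1}+\tfrac14|D^2y^n|^2,\tag{3.10}
$$

$$
\langle\delta y^n,\hat y^n\rangle=\hat G^n-\hat G^{n-1}+\tfrac54|D^2y^n|^2-\tfrac34|D^3y^n|^2,\tag{3.11}
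$$

$$
\hat G^n\ge\tfrac1{36}|y^n|^2-3|D^2y^n|^2.\tag{3.12}
$$

*Proof.* Formula (3.10) is Dahlquist's identity for BDF-2 [10, 19]. Write $b=Dy$, $c=D^2y$ and $e=D^3y$. Since $b^n=b^{n-1}+c^n$ and $c^n=c^{n-1}+e^n$,

$$
\begin{aligned}
\langle b^n,e^n\rangle&=D\langle b^n,c^n\rangle-\langle c^n,c^{n-1}\rangle
=D\langle b^n,c^n\rangle-|c^n|^2+\tfrac12D|c^n|^2+\tfrac12|e^n|^2,\\
\langle c^n,e^n\rangle&=\tfrac12D|c^n|^2+\tfrac12|e^n|^2 .
\end{aligned}
$$

Subtracting $\langle\delta y^n,e^n\rangle=\langle b^n,e^n\rangle+\frac12\langle c^n,e^n\rangle$ from (3.10) gives (3.11).

Finally, $G^n\ge\frac18|b^n|^2$ and $\langle b^n,c^n\rangle\le\frac19|b^n|^2+\frac94|c^n|^2$. Hence $\hat G^n\ge\frac19G^n-3|c^n|^2$, which implies (3.12). ∎

## 4. Stability

To cover the error equations as well, we allow perturbations. We drop the index $h$ in this section and the next. Consider sequences $u^n\in V_h^{\rm div}$, $w^n,\eta^n\in V_{s,h}$ and $p^n\in Q_h$ such that, for $r\le n\le N$ and all $(v,z)\in V_h$,

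$$
\bar\partial\eta^n=w^n+g^n,\qquad w^n=\hat u^n\ \text{ on }\Sigma,\tag{4.1a}
$$

$$
m(\bar\partial u^n,v)+a_f(u^n,v)+b(p^n,v)+m_s(\bar\partial w^n,z)+a_s(\eta^n,z)=F^n(v,z).\tag{4.1b}
$$

We assume that

$$
|F^n(v,z)|\le\varphi_n(\|v\|_m+\|z\|_s),\qquad|g^n|_s\le\varphi_n.
$$

The scheme (3.8)–(3.9) is the case $g^n=0$ and $F^n(v,z)=(f_f^n,v)+(f_s^n,z)$. The energy and the size of the data are

$$
E^n=\|u^n\|_m^2+\|w^n\|_s^2+|\eta^n|_s^2,\qquad
\mathcal I^2=\sum_{i=0}^{r-1}\big(E^i+\tau|u^i|_f^2\big),\qquad
R=\mathcal I+\tau\sum_{n=r}^N\varphi_n .
$$

All sequences are extended by zero to $n<0$. In the rest of this section the method is BDF-2 and $C$ denotes an absolute constant.

We first estimate the negative term in (3.11). This is the counterpart of the acceleration estimate in [9].

**Lemma 4.1.** *Let $\kappa\le1$, and set*

$$
Y^2=\sum_{n\le N}|||D^3u^n|||^2,\qquad S=\sum_{n\le N}\big(\|D^2w^n\|_s^2+|D^2\eta^n|_s^2\big).
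$$

*Then $Y^2\le32\kappa S+CR^2$.*

*Proof.* We use only test pairs $(v,\mathcal Ev)$ with $v\in V_h^{\rm div}$, for which the pressure term vanishes. For $n\le2$, define $F^n$ as the left-hand side of (4.1b) without the pressure. Then (4.1b) holds for these pairs and all $n\le N$.

By (3.5), we have $\tau|F^n(v,\mathcal Ev)|\le\gamma_n|||v|||$, where $\gamma_n=0$ for $n<0$, $\gamma_n=C\mathcal I$ for $0\le n\le2$, and $\gamma_n=2\tau\varphi_n$ for $n\ge3$. In particular $\sum\gamma_n^2\le CR^2$.

Apply $D^2$ to (4.1b), put $y=D^2u$, and test with $\tau(v^n,\mathcal Ev^n)$, where $v^n=Dy^n$. This gives

$$
m(\delta y^n,v^n)+\tau a_f(y^n,v^n)=-m_s(\delta D^2w^n,\mathcal Ev^n)-\tau a_s(D^2\eta^n,\mathcal Ev^n)+\tau(D^2F^n)(v^n,\mathcal Ev^n).\tag{4.2}
$$

Since $\delta y^n=v^n+\frac12Dv^n$, we have

$$
m(\delta y^n,v^n)\ge\|v^n\|_m^2+\tfrac14D\|v^n\|_m^2,\qquad a_f(y^n,v^n)=\tfrac12|v^n|_f^2+\tfrac12D|y^n|_f^2 .
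$$

The sum of the left-hand side of (4.2) over $n\le N$ is therefore at least $Y^2$.

By (3.5), the two solid terms are bounded by

$$
\sqrt\kappa\,\big(\|\delta D^2w^n\|_s^2+|D^2\eta^n|_s^2\big)^{1/2}\,|||v^n|||.
$$

The moduli of the coefficients $\frac32,-2,\frac12$ of $\delta$ add up to $4$, so the squares of the middle factor sum to at most $16S$. The Cauchy–Schwarz inequality now yields $Y^2\le(4\sqrt{\kappa S}+CR)Y$, and the claim follows. ∎

**Theorem 4.2.** *If $\kappa\le2^{-10}$, then every BDF-2 solution of (4.1) satisfies*

$$
\max_{0\le n\le N}E^n+\tau\sum_{n=r}^N|u^n|_f^2\le C\Big(\mathcal I+\tau\sum_{n=r}^N\varphi_n\Big)^2\tag{4.3}
$$

*with an absolute constant $C$. In particular, if $\ell$ is given by (3.6) with $L\ge\max(1,2^{10}C_0/c_j)$, then (4.3) holds for all $\tau$, $h$, $N$ and all material parameters.*

*Proof.* By (4.1a), the pair $(\hat u^n,w^n)$ lies in $V_h$. Moreover $\hat u^n\in V_h^{\rm div}$, because the starting velocities are discretely divergence free. Testing (4.1b) with $\tau(\hat u^n,w^n)$ and using $\tau w^n=\delta\eta^n-\tau g^n$ gives

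$$
m(\delta u^n,\hat u^n)+\tau a_f(u^n,\hat u^n)+m_s(\delta w^n,w^n)+a_s(\delta\eta^n,\eta^n)=\tau F^n(\hat u^n,w^n)+\tau a_s(\eta^n,g^n).
$$

With $M=\max_{n\le N}E^n$, the right-hand side is at most $C\tau\varphi_nM^{1/2}$. On the left we apply (3.11) to the first term and (3.10) to the last two. For the second term we use

$$
a_f(u^n,\hat u^n)=|u^n|_f^2-a_f(u^n,D^3u^n)\ge\tfrac12|u^n|_f^2-\tfrac12|D^3u^n|_f^2 .
$$

Let $P_i=\sum_{n\le N}\|D^iu^n\|_m^2$, and let $\hat G^N$ refer to the sequence $u$ and the product $m$. We sum over $3\le n\le N$. All terms with index at most $2$ are bounded by $C\mathcal I^2$, so

$$
\begin{aligned}
\hat G^N&+\tfrac14\big(\|w^N\|_s^2+|\eta^N|_s^2\big)+\tfrac54P_2+\tfrac14S+\frac\tau2\sum_{n=3}^N|u^n|_f^2\\
&\le\tfrac34P_3+\frac\tau2\sum_{n\le N}|D^3u^n|_f^2+CR^2+CRM^{1/2}.
\end{aligned}\tag{4.4}
$$

The form $\hat G^N$ is indefinite. Its negative part in (3.12) is controlled by telescoping:

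$$
3\|D^2u^N\|_m^2=3\sum_{n\le N}m(D^2u^n+D^2u^{n-1},D^3u^n)\le6\sqrt{P_2P_3}\le\tfrac54P_2+\tfrac{36}5P_3 .
$$

Since $\frac34+\frac{36}5<8$, inequality (4.4) becomes

$$
\tfrac1{36}E^N+\tfrac14S+\frac\tau2\sum_{n=3}^N|u^n|_f^2\le8Y^2+CR^2+CRM^{1/2}.
$$

Lemma 4.1 gives $8Y^2\le256\kappa S+CR^2\le\frac14S+CR^2$. Hence

$$
E^N+\tau\sum_{n=3}^N|u^n|_f^2\le CR^2+CRM^{1/2}.
$$

The same bound holds with any smaller final index. Thus $M\le CR^2+CRM^{1/2}$, so $M\le CR^2$, and (4.3) follows. ∎

## 5. Stability for the Radau IIA methods

The undamped solid calls for an A-stable integrator, which rules out linear multistep methods of order above two. For Radau IIA the analogue of (3.10) follows directly from (3.7):

$$
\int_0^1\langle\delta y^n,y^n\rangle\,d\theta=\tfrac12|y^n(1)|^2-\tfrac12|y^{n-1}(1)|^2+\tfrac12|[y]^n|^2 .\tag{5.1}
$$

The dissipation is now a jump, and we must first show that it controls a difference. In this section $C$ depends only on $q$.

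**Lemma 5.1.** *Let $Z$ be a linear operator on a finite-dimensional Hilbert space, with $\langle Zy,y\rangle\le0$ for all $y$.*

*(a) Given $y^{n-1}(1)$ and $f^n$, the equation $\delta y^n-Zy^n=f^n$ has a unique solution, and $|y^n|\le C(|y^{n-1}(1)|+|f^n|)$.*

*(b) If this equation holds for $n=i,\dots,i+q$, then*

$$
|D^qy^{i+q}|\le C\Big(|[y]^i|+\sum_{n=i}^{i+q}|f^n|\Big).
$$

*Proof.* (a) Define $\mathsf T\chi=\chi'+\chi(0)\psi$ on complex polynomials of degree at most $q-1$. Then

$$
\operatorname{Re}\int_0^1(\mathsf T\chi)\bar\chi\,d\theta=\tfrac12|\chi(1)|^2+\tfrac12|\chi(0)|^2.
$$

If $\mathsf T\chi=a\chi$ with $\operatorname{Re}a\le0$, then $\chi(0)=0$. Hence $\chi'=a\chi$, and so $\chi=0$. All eigenvalues of $\mathsf T$ therefore have positive real part.

The equation reads $(\mathsf T-Z)y^n=\psi\,y^{n-1}(1)+f^n$. Bring $\mathsf T$ to triangular form and use $\|(a-Z)^{-1}\|\le1/\operatorname{Re}a$ for $\operatorname{Re}a>0$. This proves (a).

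(b) By (a), $y$ differs on these steps from the homogeneous solution with the same value $y^{i-1}(1)$ by at most $C\sum|f^n|$. So we may assume $f^n=0$. Then

$$
D^qy^{i+q}=(\mathsf R(Z)-I)^qy^i,\qquad\mathsf R(z)=\big((\mathsf T-z)^{-1}\psi\big)(1).
$$

Since $\mathsf T1=\psi$, we have $\mathsf R(0)=1$. Thus $\mathsf R(z)-1=\mathsf R_1(z)\,z/(1-z)$, where $\mathsf R_1$ is rational, bounded at infinity, and has poles only in $\operatorname{Re}z>0$. Partial fractions give $\|\mathsf R_1(Z)\|\le C$. Consequently

$$
|D^qy^{i+q}|\le C|(I-Z)^{-q}Z^qy^i|.
$$

Now differentiate $(y^i)'=Zy^i-\psi[y]^i$ repeatedly. Since $y^i$ has degree less than $q$,

$$
0=(y^i)^{(q)}=Z^qy^i-\sum_{l=0}^{q-1}\psi^{(l)}Z^{q-1-l}[y]^i .
$$

The operators $(I-Z)^{-q}Z^{q-1-l}$ have norm at most $2^q$, which proves (b). ∎

**Theorem 5.2.** *For each $q\ge1$ there is $\kappa_q^*>0$, depending only on $q$, with the following property. If $\kappa_0\le\kappa_q^*$, then every Radau IIA solution of (4.1) satisfies (4.3), with $C$ depending only on $q$. In particular, if $\ell$ is given by (3.6) with $L\ge\max(1,C_0/(c_j\kappa_q^*))$, then (4.3) holds for all $\tau$, $h$, $N$ and all material parameters.*

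*Proof.* Assume $\kappa_0\le1$. We restore the kinematic constraint by setting

$$
\tilde w^n=w^n+\mathcal ED^{2q}u^n\quad(n\ge r),\qquad\tilde w^n=\mathcal Eu^n\quad(n<r).
$$

Then $y^n=(u^n,\tilde w^n,\eta^n)$ takes values in the Hilbert space

$$
\mathcal H=\{(v,z,\xi):(v,z)\in V_h,\ v\in V_h^{\rm div},\ \xi\in V_{s,h}\},\qquad|(v,z,\xi)|^2=\|v\|_m^2+\|z\|_s^2+|\xi|_s^2 .
$$

Define an operator $Z$ on $\mathcal H$ and polynomials $x^n$ with values in $\mathcal H$ by

$$
\begin{aligned}
\langle Z(u,w,\eta),(v,z,\xi)\rangle&=\tau\big(-a_f(u,v)-a_s(\eta,z)+a_s(w,\xi)\big),\\
\langle x^n,(v,z,\xi)\rangle&=m_s(\delta\mathcal ED^qu^n,z)-\tau a_s(\mathcal ED^qu^n,\xi).
\end{aligned}
$$

Then $\langle Zy,y\rangle=-\tau|u|_f^2\le0$, and (3.5) gives

$$
|x^n|\le C\sqrt{\kappa_0}\,\big(|D^qy^n|+|D^qy^{n-1}|\big).\tag{5.2}
$$

System (4.1) becomes

$$
\delta y^n-Zy^n=D^qx^n+f^n\quad(r\le n\le N),\qquad\sum_{n=r}^N|f^n|\le CR.\tag{5.3}
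$$

Here $f^n$ represents $\tau F^n$ and $\tau g^n$. For $n=r$ it also contains the contribution of $(w-\tilde w+\mathcal ED^{2q}u)^{r-1}(1)$, whose norm is at most $C\mathcal I$.

Put

$$
M=\max_{n\le N}|y^n|^2,\qquad P=\sum_{n\le N}|D^qy^n|^2,\qquad J=\sum_{n=r}^N|[y]^n|^2.
$$

The terms of $P$ with $n<r+q$ are bounded by $CM$. For the others we use Lemma 5.1(b) and (5.2). This gives $P\le C(J+M+\kappa_0P+R^2)$. For small $\kappa_0$, therefore,

$$
P\le C(J+M+R^2).\tag{5.4}
$$

Similarly, Lemma 5.1(a) gives, after absorbing a term $C\kappa_0M$,

$$
M\le C\max_{r\le n\le N}|y^n(1)|^2+CR^2.\tag{5.5}
$$

Test (5.3) with $y^n$, integrate over $\theta$, and sum from $r$ to any $N'\le N$. After $q$ summations by parts, $\sum\langle D^qx^n,y^n\rangle$ equals

$$
(-1)^q\sum_{n=r+q}^{N'}\langle x^{n-q},D^qy^n\rangle
$$

plus a bounded number of products $\langle x^i,y^l\rangle$ with $i,l\le N'$. By (5.2), its integral is bounded by $C\sqrt{\kappa_0}(P+M)$.

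We apply (5.1), take the maximum over $N'$, and insert (5.4) and (5.5). The result is

$$
M+J+\tau\sum_{n=r}^N|u^n|_f^2\le C\sqrt{\kappa_0}\,(J+M)+CR^2+CRM^{1/2}.
$$

For small $\kappa_0$ the left-hand side is thus at most $CR^2$. Finally, $\|w^n\|_s\le\|\tilde w^n\|_s+CM^{1/2}$ for $n\ge r$, and (4.3) follows. ∎

## 6. Convergence

In this section the hypothesis of Theorem 4.2 or Theorem 5.2 is in force, and $h,\tau,\ell\le1$. We assume

$$
u\in C^{q+3}\big([0,T];H^{\max(k+1,\alpha)}\big),\qquad\eta\in C^{q+3}\big([0,T];H^{k+1}\big),\qquad p\in C^{q+2}\big([0,T];H^k\big).\tag{6.1}
$$

All nodes up to step $N$ lie in $[0,T]$. Constants may now depend on the norms in (6.1), on the material parameters and on $\beta$, but not on $\tau$ or $h$. We write

$$
\Theta=\tau^q+h^k+\ell^\alpha .
$$

If $\ell$ is given by (3.6) with fixed $L$ and $\alpha\ge\max(q,k)$, then $\Theta\le C(\tau^q+h^k)$. For BDF-2 with $k\le2$, the Voigt form is enough.

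As in [9], we use a Ritz projection adapted to the method. Define $U(t)\in V_h^{\rm div}$, $P(t)\in Q_h$ and $H(t),W(t)\in V_{s,h}$ by

$$
\begin{aligned}
a_f(U,v)+b(P,v)&=a_f(u,v)+b(p,v)-j(\partial_tu,v)&&\forall v\in V_{f,h},\\
a_s(H,z)&=a_s(\eta,z)&&\forall z\in V_{s,h},\\
W&=I_hw+\mathcal L_h(U-I_hu).
\end{aligned}\tag{6.2}
$$

Since $I_hw=I_hu$ on $\Sigma$, we have $W=U$ on $\Sigma$. The standard estimates for coercive and inf-sup stable problems [2], together with (3.2) and (3.4), give for $0\le i\le q+2$

$$
\|\partial_t^i(u-U)\|_{H^1}+\|\partial_t^i(p-P)\|+\|\partial_t^i(w-W)\|_{H^1}+\|\partial_t^i(\eta-H)\|_{H^1}\le C(h^k+\ell^\alpha).\tag{6.3}
$$

Let $\widetilde W^n=\hat W^n$ for $n\ge r$ and $\widetilde W^n=W^n$ for $0\le n<r$. The discrete errors are

$$
e_u^n=u_h^n-U^n,\qquad e_w^n=w_h^n-\widetilde W^n,\qquad e_\eta^n=\eta_h^n-H^n,\qquad e_p^n=p_h^n-P^n .
$$

For $n\ge r$ we have $e_w^n=\hat e_u^n$ on $\Sigma$. By (2.1) and (6.2), the errors solve (4.1) with

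$$
F^n(v,z)=m(d_u^n,v)+m_s(d_w^n,z),\qquad g^n=d_\eta^n,\tag{6.4}
$$

where

$$
d_u^n=(\partial_tu)^n-\bar\partial U^n,\qquad d_w^n=(\partial_tw)^n-\bar\partial\widetilde W^n,\qquad d_\eta^n=\widetilde W^n-\bar\partial H^n .
$$

The term $j(\partial_tu,v)$ in (6.2) is what allows the fluid defect to be written in the product $m$. Appendix B shows that the triple $d^n=(d_u^n,d_w^n,d_\eta^n)$ satisfies

$$
\|d^n\|_{H^1}\le C\Theta\quad(n\ge r),\qquad\text{and for BDF-2}\qquad\|Dd^n\|_{H^1}\le C\tau\Theta\quad(n\ge6).\tag{6.5}
$$

**Theorem 6.1.** *Let $\mathcal I_e$ be the quantity $\mathcal I$ formed with the starting errors $e_u^i,e_w^i,e_\eta^i$. For BDF-2 and for every Radau IIA method, the solution of (3.8)–(3.9) satisfies*

$$
\begin{aligned}
\max_{r\le n\le N}\Big(\|u^n-u_h^n\|+\|w^n-w_h^n\|+\|\eta^n-\eta_h^n\|_{H^1}\Big)&+\Big(\tau\sum_{n=r}^N\|u^n-u_h^n\|_{H^1}^2\Big)^{1/2}\\
&\le C\big(\mathcal I_e+(1+T)\Theta\big).
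\end{aligned}
$$

*In particular, the error is $O(\tau^q+h^k)$ if $\ell$ is given by (3.6), $\alpha\ge\max(q,k)$, and the starting values have this accuracy in $H^1$.*

*Proof.* Since $\ell\le1$, (3.3) gives $\|\cdot\|_m\le C\|\cdot\|_{H^1}$. By (6.4) and (6.5) we may take $\varphi_n=C\Theta$. Theorem 4.2 or Theorem 5.2, together with Korn's inequality, bounds the discrete errors by $C(\mathcal I_e+T\Theta)$. It remains to add (6.3) and the bound $\|W^n-\widetilde W^n\|_{H^1}\le C\tau^{q+1}$ from Appendix B. ∎

As in [9], the pressure estimate uses projected starting values.

**Theorem 6.2.** *For BDF-2 with $(u_h^i,w_h^i,\eta_h^i)=(U^i,W^i,H^i)$, $i=0,1,2$,*

$$
\max_{3\le n\le N}\Big(\|p(t_n)-p_h^n\|+\|u(t_n)-u_h^n\|_{H^1}\Big)\le C_T\,(\tau^2+h^k+\ell^\alpha).
$$

*Proof.* The starting errors vanish. With $d^n=0$ and $e_p^n=0$ for $n\le2$, the error equations therefore hold for all $n\le N$, including the interface condition. So $\tau^{-1}D(e_u,e_w,e_\eta,e_p)$ solves (4.1) with zero starting values and defects $\tau^{-1}Dd^n$.

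We use the first bound in (6.5) for $n=3,4,5$ and the second for $n\ge6$. This gives $\sum_n\|Dd^n\|_{H^1}\le C_T\Theta$. Theorem 4.2 then yields

$$
\max_n\big(\|\tau^{-1}De_u^n\|_m+\|\tau^{-1}De_w^n\|_s\big)+\Big(\tau\sum_n|\tau^{-1}De_u^n|_f^2\Big)^{1/2}\le C_T\Theta .
$$

Since $\delta y^n=\frac32Dy^n-\frac12Dy^{n-1}$, it follows that $\|\bar\partial e_u^n\|_m+\|\bar\partial e_w^n\|_s\le C_T\Theta$. Writing $e_u^n=\sum_{i\le n}De_u^i$ and applying the Cauchy–Schwarz inequality also gives $|e_u^n|_f\le C_T\Theta$.

Finally, test the error equation with $(v,\mathcal L_hv)$ for arbitrary $v\in V_{f,h}$. By (3.1), (3.2) and Theorem 6.1,

$$
\beta\|e_p^n\|\le C\big(\|\bar\partial e_u^n\|_m+|e_u^n|_f+\|\bar\partial e_w^n\|_s+|e_\eta^n|_s+\Theta\big)\le C_T\Theta .
$$

Adding (6.3) completes the proof. ∎

## 7. The scheme without added inertia and the small time-step limit

The denominator of $\kappa$ contains the viscous term. For BDF-2, viscosity can therefore replace the added inertia over a range of step sizes.

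**Corollary 7.1.** *Let $j=0$. There is a geometric constant $C_1$ such that Theorems 4.2, 6.1 and 6.2 hold for BDF-2, with the term $\ell^\alpha$ omitted, whenever*

$$
Kh^2\le\tau\le\frac1{Kc_s^2},\qquad K=C_1(\varrho+\sqrt\varrho)^2\,\frac{\rho_f}{\mu}.
$$

*Proof.* Put $\ell_\mu^2=\mu\tau/\rho_f$. Korn's inequality gives $|||v|||^2\ge c_K\rho_f\|v\|_{\ell_\mu}^2$ with a geometric constant $c_K$. The two restrictions on $\tau$ imply

$$
\ell_\mu\ge\tfrac12\sqrt{C_1}\,(\varrho+\sqrt\varrho)(h+c_s\tau).
$$

By Lemma 3.1, $\kappa\le2^{-10}$ if $C_1$ is large enough. Besides this bound, the proofs use only (3.4) and the upper bound in (3.3). Both are trivial for $j=0$. ∎

The lower restriction is an inverse parabolic CFL condition. The upper one does not involve the mesh. The next result shows that some bound on $\kappa$ is unavoidable.

**Proposition 7.2.** *Let $j$ be any symmetric positive semidefinite form. If $\kappa>16/7$, the unforced BDF-2 scheme has an exponentially growing solution.*

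*Proof.* For $\zeta\in[-1,0]$ put

$$
a(\zeta)=\frac{(1-\zeta)(3-\zeta)}{2\tau}>0,\qquad\gamma(\zeta)=1-(1-\zeta)^3,\qquad A_\zeta=a(\zeta)\,m_s+a(\zeta)^{-1}a_s .
$$

Let $\mathcal E_\zeta v\in V_{s,h}$ be the $A_\zeta$-minimal lifting of $v|_\Sigma$. On $V_h^{\rm div}$ consider the symmetric form

$$
B_\zeta(v,v')=a(\zeta)\,m(v,v')+a_f(v,v')+\gamma(\zeta)A_\zeta(\mathcal E_\zeta v,\mathcal E_\zeta v').
$$

It depends continuously on $\zeta$, and $B_0$ is positive definite because $\gamma(0)=0$. Since $a(-1)=4/\tau$ and $\gamma(-1)=-7$,

$$
\tau B_{-1}(v,v)\le4|||v|||^2-\tfrac74\big(\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2\big).
$$

This is negative for some $v$. Hence $B_\zeta$ has a null vector $v\ne0$ for some $\zeta\in(-1,0)$. The sequences

$$
u_h^n=\zeta^{-n}v,\qquad w_h^n=\gamma(\zeta)\zeta^{-n}\mathcal E_\zeta v,\qquad\eta_h^n=w_h^n/a(\zeta)
$$

solve the solid step, and they satisfy (3.9) for test functions in $V_h^{\rm div}$. The inf-sup condition (3.1) supplies the pressure. ∎

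Suppose that $j=0$ and that $V_h^{\rm div}$ contains a function with nonzero trace on $\Sigma$. On a fixed mesh, $\kappa\to\infty$ as $\tau\to\infty$ or $\rho_s\to\infty$. The added inertia therefore cannot be omitted from the unconditional statement of Theorem 4.2.

## Appendix A. Proof of the lifting estimate

Let $\omega=h+c_s\tau$ and $\Omega_\omega=\{x\in\Omega_s:\operatorname{dist}(x,\Sigma)\le2\omega\}$. We first recall the strip estimate

$$
\|z\|_{L^2(\Omega_\omega)}^2\le C\big(\omega\|z\|_{L^2(\Sigma)}^2+\omega^2\|z\|_{H^1}^2\big),\qquad z\in H^1(\Omega_s)^d.\tag{A.1}
$$

It is trivial if $\omega$ exceeds a fixed geometric length. For smaller $\omega$, cover $\Omega_\omega$ with bounded overlap by boundary patches of diameter $O(\omega)$ centred on $\Sigma$. After scaling, these patches are uniformly bi-Lipschitz images of a cube. Each meets $\Sigma$ in a set of measure at least $c\omega^{d-1}$. Summing the scaled Poincaré–Friedrichs inequalities over the patches gives (A.1).

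Let $z=\mathcal L_hv$, $\chi=\max(0,1-\operatorname{dist}(\cdot,\Sigma)/\omega)$ and $\tilde z=I_h(\chi z)$. Then $\tilde z\in V_{s,h}$ and $\tilde z=v$ on $\Sigma$. Since $h\le\omega$, every element on which $\tilde z\not\equiv0$ lies in $\Omega_\omega$.

On such an element $K$, choose $x_K\in K$ and write $\tilde z=\chi(x_K)z+I_h((\chi-\chi(x_K))z)$. We have $|\chi-\chi(x_K)|\le h_K/\omega$ on $K$. Equivalence of norms for polynomials and the inverse inequality give

$$
\|\tilde z\|_K\le C\|z\|_K,\qquad\|\nabla\tilde z\|_K\le\|\nabla z\|_K+C\omega^{-1}\|z\|_K .
$$

Using the minimality of $\mathcal Ev$, the bound $c_s\tau\le\omega$, (A.1) and (3.2), we obtain

$$
\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2\le\rho_s\big(\|\tilde z\|^2+\omega^2\|\nabla\tilde z\|^2\big)\le C\rho_s\big(\omega\|v\|_{L^2(\Sigma)}^2+\omega^2\|v\|_{H^1}^2\big).
$$

The multiplicative trace inequality and Poincaré's inequality on $\Omega_f$ give

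$$
\|v\|_{L^2(\Sigma)}^2\le C\|v\|\,\|\nabla v\|\le C\ell^{-1}\|v\|_\ell^2,\qquad\|v\|_{H^1}^2\le C\ell^{-2}\|v\|_\ell^2 .
$$

Therefore

$$
\|\mathcal Ev\|_s^2+\tau^2|\mathcal Ev|_s^2\le C\Big(\frac{\varrho\omega}{\ell}+\frac{\varrho\omega^2}{\ell^2}\Big)\rho_f\|v\|_\ell^2\le C\Big(\frac1L+\frac1{L^2}\Big)\rho_f\|v\|_\ell^2 .
$$

Since $L\ge1$, this proves Lemma 3.1. ∎

## Appendix B. Estimation of the defects

Both discrete derivatives are exact on polynomials of degree $q$. For BDF-2 this is classical. For Radau IIA, let $Y$ have degree $q$ in $\theta$ and let $\chi\in\mathbb P_{q-1}$. The right endpoint of each step is a node, so (3.7) gives

$$
\int_0^1(\delta Y^n)\chi=Y(1)\chi(1)-Y(0)\chi(0)-\int_0^1Y^n\chi'=\int_0^1Y'\chi .
$$

The second equality holds because Radau quadrature is exact up to degree $2q-2$.

For any $Y\in C^{q+1}([0,T];H^1)$ and $n\ge r$, Taylor's theorem and $r\ge q+1$ now give

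$$
\|(\partial_tY)^n-\bar\partial Y^n\|_{H^1}+\tau^{-1}\|D^rY^n\|_{H^1}\le C\tau^q\max_t\|\partial_t^{q+1}Y\|_{H^1}.\tag{B.1}
$$

By (6.3), the time derivatives of $U$, $W$ and $H$ up to order $q+2$ are bounded in $H^1$. In particular $\|W^n-\widetilde W^n\|_{H^1}\le C\tau^{q+1}$ for all $n\ge0$. At the nodes we decompose

$$
\begin{aligned}
d_u&=\partial_t(u-U)+(\partial_tU-\bar\partial U),\\
d_w&=\partial_t(w-W)+(\partial_tW-\bar\partial W)+\bar\partial(W-\widetilde W),\\
d_\eta&=(\widetilde W-W)+(W-w)+\partial_t(\eta-H)+(\partial_tH-\bar\partial H).
\end{aligned}
$$

Each term is $O(\Theta)$ in $H^1$ by (6.3) and (B.1). This is the first bound in (6.5).

For BDF-2 and $n\ge5$, we have $W-\widetilde W=D^3W$ at every index involved. If $D$ and $\bar\partial$ are read as difference operators with step $\tau$, the formulas above define a function $d\in C^1([t_5,T];H^1)$ with $d(t_n)=d^n$. Its derivative is given by the same formulas applied to the time derivatives of all functions. Hence (6.3) and (B.1) give $\|\partial_td\|_{H^1}\le C\Theta$. Integrating over $[t_{n-1},t_n]$ proves the second bound in (6.5). ∎
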